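\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\du}{\dot u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The density blow-up criterion]
{A short proof of the density blow-up criterion for the 3-D compressible
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun, Wang and Zhang that, when
$\lambda<7\mu$, a strong solution of the 3-D isentropic compressible
Navier-Stokes equations continues as long as its density stays bounded.
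The domain is the whole space or a bounded domain, and vacuum is permitted.
The dissipation of $\int\rho|u|^3dx$ closes Hoff's estimate for the material
derivative directly, so the usual $H^1$ energy estimate for the velocity is
not needed. Nor is any BMO theory: the elliptic input consists of the two
classical $L^s$ estimates for the Lam\'e system.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be $\R^3$ or a bounded smooth domain of $\R^3$. The density
$\rho\ge0$ and the velocity $u$ of an isentropic viscous gas in $\Om$ obey
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\na p=Lu,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\pa\Om}=0.
\end{aligned}\right.
\end{equation}
The pressure is $p=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and
$L=\mu\Delta+(\lambda+\mu)\na\dv$ is the Lam\'e operator. The viscosities are
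constants with $\mu>0$ and $3\lambda+2\mu\ge0$; in particular
$\lambda+\mu>0$.

Smooth solutions near an equilibrium are global by Matsumura and Nishida
\cite{MN}. For large data, Lions \cite{Lions} and Feireisl, Novotn\'y and
Petzeltov\'a \cite{FNP} constructed global weak solutions. Our concern is the
continuation of local strong solutions with large data.

We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$ and $\int$ for
$\int_\Om dx$, and we set
\[
D^{k,s}=\{f\in L^1_{loc}:\na^kf\in L^s\},\qquad
D^1_0=\{f\in L^6:\na f\in L^2,\ f|_{\pa\Om}=0\}.
\]
The space $D^1_0$ carries the norm $\|\na f\|_2$, and $C_c^\infty(\Om)$ is
dense in it. Its dual $D^{-1}$ contains $L^{6/5}$. The material derivative is
$\dot f=f_t+u\cdot\na f$. For matrices, $(\na u)_{ij}=\pa_ju_i$ and
$(\dv A)_i=\pa_jA_{ij}$, with repeated indices summed.

The solutions in question are those of Cho, Choe and Kim.

\begin{theorem}[\cite{CCK}]\label{local}
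Let $3<q\le6$, $0\le\rho_0\in L^1\cap H^1\cap W^{1,q}$ and
$u_0\in D^1_0\cap D^{2,2}$. Suppose that
$-Lu_0+\na p(\rho_0)=\sqrt{\rho_0}\,g$ for some $g\in L^2$. Then \eqref{NS}
has a unique strong solution on a maximal interval $[0,T^*)$, with $T^*>0$.
For every $T<T^*$,
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad
u\in C([0,T];D^1_0\cap D^{2,2})\cap L^2(0,T;D^{2,q}),\\
u_t\in L^2(0,T;D^1_0),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
If $T^*<\infty$, then
\begin{equation}\label{cont}
\limsup_{t\uparrow T^*}
\big(\|\rho(t)\|_{H^1\cap W^{1,q}}+\|\na u(t)\|_2\big)=\infty.
\end{equation}
\end{theorem}

For $\lambda<7\mu$, Huang and Xin \cite{HX} replaced the quantity in
\eqref{cont} by $\int_0^t\|\na u\|_\infty d\tau$, in the spirit of Beale, Kato
and Majda \cite{BKM}. Sun, Wang and Zhang \cite{SWZ} then showed that the
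density alone detects blow-up. For $\Om=\R^3$ this was found independently by
Huang, Li and Xin \cite{HLX}. Wen and Zhu \cite{WZ} later treated
$\lambda<29\mu/3$ in $\R^3$, using a high Lebesgue norm of the density.

We give a simpler proof of the theorem of \cite{SWZ}, in its full generality.

\begin{theorem}\label{main}
Let $\lambda<7\mu$, and let $(\rho,u)$ be the solution in Theorem
\ref{local}. If $T^*<\infty$, then
\[
\limsup_{T\uparrow T^*}\|\rho\|_{L^\infty(0,T;L^\infty(\Om))}=\infty.
\]
\end{theorem}

\begin{remark}
The restriction $\lambda<7\mu$ enters through a single pointwise inequality.
Remark \ref{range} shows that the same proof works for
$\lambda<(5+2\sqrt{10})\mu$.
\end{remark}

We now describe the argument and compare it with the closest earlier ones,
those of \cite{SWZ} and \cite{HLX}. Assuming that $\rho$ is bounded, both use
the basic energy inequality and then estimate, in turn,
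\begin{itemize}
\item[(i)] $\int\rho|u|^r$ for some $r>3$;
\item[(ii)] $\|\na u\|_2$, by testing with a time derivative of the velocity;
\item[(iii)] $E=\int\rho|\du|^2$, by the method of Hoff \cite{Hoff};
\item[(iv)] $\|\na\rho\|_q$, by a logarithmic inequality.
\end{itemize}
Step (ii) is where the time derivative of the pressure has to be played off
against the effective viscous flux. In \cite{SWZ} this takes a parabolic
equation with nonlocal forcing for an auxiliary velocity, and a
negative-order estimate for $L$. The step also appears in later work on
related criteria, such as \cite{CY,XZ}.

Our main point is that (ii) can be omitted, and the basic energy inequality
with it. We take $r=3$ in (i) and keep the dissipation, which gives
\[
\frac{d}{dt}\int\rho|u|^3+c\|u\|_9^3\le C.
\]
One integration by parts then bounds the error term $\|\na u\|_4^4$ of (iii)
in terms of $\|u\|_9$, with the result that
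\[
E'+\frac\mu2\|\na\du\|_2^2\le C(1+\|u\|_9^3)(1+E).
\]
The first inequality makes the coefficient in the second integrable. The bound
on $\|\na u\|_2$ follows afterwards from the elliptic equation for $u$.

There is a second saving in (iv). The proof in \cite{SWZ} combines a BMO
estimate for elliptic systems \cite{Acq} with a logarithmic Sobolev inequality
in BMO, while the kernel argument in \cite{HLX} is for $\R^3$ only. We obtain
the logarithmic bound in both kinds of domain by summing the ordinary $L^s$
estimates over dyadic annuli.

Several ingredients are borrowed. The multiplier $|u|^{r-2}u$ comes from
\cite{Hoff2,HX}. Its dissipation is a familiar tool for incompressible flow
\cite{BG}, and it is used in \cite{WZ} to carry out (ii) for heat-conducting
flow. Lemma \ref{hoff} is Hoff's inequality, derived here in divergence form.
Part of $\|\na u\|_4^4$ is absorbed into $\|\na\du\|_2^2$ in \cite{HLX} as
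well, but with the help of (ii). The splitting $u=v+w$ and the final Gronwall
argument follow \cite{SWZ}. Apart from Theorem \ref{local}, we quote only
classical linear estimates.

\section{Preliminaries}

By the Lax-Milgram lemma, $L:D^1_0\to D^{-1}$ is an isomorphism. In particular
\begin{equation}\label{LM}
\|\na L^{-1}F\|_2\le C\|F\|_{6/5}.
\end{equation}
We use the following classical estimates. For bounded domains see
\cite{ADN} and \cite[Chapter 7]{GM}. In $\R^3$ they follow from the
boundedness of the Riesz transforms \cite{Stein}.

\begin{proposition}
Let $2\le s\le6$. There is a constant $C=C(s,\lambda,\mu,\Om)$ such that
\begin{align}
\|\na L^{-1}\na h\|_s&\le C\|h\|_s&&\text{for }h\in L^2\cap L^s,\label{E1}\\
\|\na^2L^{-1}F\|_s&\le C\|F\|_s&&\text{for }F\in D^{-1}\cap L^s.\label{E2}
\end{align}
\end{proposition}

The logarithmic bound is a consequence of these two.

\begin{lemma}\label{log}
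Let $3<q\le6$, and let $h\in L^2\cap W^{1,q}$ satisfy
$\|h\|_2+\|h\|_\infty\le K$. Then
\[
\|\na L^{-1}\na h\|_\infty\le C\ln(e+\|\na h\|_q),
\qquad C=C(K,q,\lambda,\mu,\Om).
\]
\end{lemma}

\begin{proof}
Fix $x\in\Om$ and an integer $N\ge1$. Put $\alpha=1-3/q$,
$r_j=2^{-j}\min\{1,\frac13\diam\Om\}$ and $B_j=B(x,r_j)$. Choose
$\eta_j\in C_c^\infty(B_j;[0,1])$ with $\eta_j=1$ on $B_{j+1}$ and
$|\na^k\eta_j|\le Cr_j^{-k}$ for $k=1,2$. Write $h=h_0+\dots+h_N$, where
\[
h_0=(1-\eta_0)h,\qquad h_j=(\eta_{j-1}-\eta_j)h\quad(0<j<N),\qquad
h_N=\eta_{N-1}h.
\]
Then $\|h_j\|_s\le Cr_j^{3/s}$ for $s=2,q$. By \eqref{E1} and the H\"older and
Sobolev inequalities, $U_j=L^{-1}\na h_j$ satisfies
\[
\|\na U_j\|_q\le Cr_j^{3/q},\qquad
\|U_j\|_{L^q(B_j\cap\Om)}\le Cr_j^{3/q-1/2}\|\na U_j\|_2\le Cr_j^{3/q+1}.
\]
The function $W_j=\eta_{j+1}U_j\in D^1_0$ equals $U_j$ near $x$. It vanishes
near the points of $\Om$ at distance $r_j$ from $x$, and such points exist
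because $\Om$ is connected. Morrey's inequality and \eqref{E2} therefore give
\begin{align*}
|\na U_j(x)|&\le Cr_j^\alpha\|\na^2W_j\|_q\le Cr_j^\alpha\|LW_j\|_q\\
&\le Cr_j^\alpha\big(\|\eta_{j+1}\na h_j\|_q+r_j^{-1}\|\na U_j\|_q
+r_j^{-2}\|U_j\|_{L^q(B_j\cap\Om)}\big)\\
&\le Cr_j^\alpha\|\eta_{j+1}\na h_j\|_q+C.
\end{align*}
On $B_{j+1}$ we have $h_j=0$ if $j<N$, and $h_j=h$ if $j=N$. Summing over $j$,
\[
|\na L^{-1}\na h(x)|\le CN+C2^{-\alpha N}\|\na h\|_q.
\]
Take $N=\lceil\alpha^{-1}\log_2(e+\|\na h\|_q)\rceil$.
\end{proof}

\section{A priori estimates for the velocity}

From now on $(\rho,u)$ is the solution in Theorem \ref{local}, and we suppose
that
\begin{equation}\label{M}
T^*<\infty,\qquad \sup_{0\le t<T^*}\|\rho(t)\|_\infty<\infty.
\end{equation}
The constants $c,C>0$ may depend on the solution and on the quantities in
\eqref{M}, but not on $t\in[0,T^*)$. Estimates at a fixed time are meant for
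almost every $t$.

For each $T<T^*$, it follows from \eqref{class} that $u$ is bounded on
$[0,T]\times\Om$ and that
\begin{equation}\label{reg}
\begin{gathered}
\na u\in L^2(0,T;L^\infty),\qquad \du\in L^2(0,T;D^1_0),\\
\rho_t=-u\cdot\na\rho-\rho\dv u\in C([0,T];L^{3/2}\cap L^2).
\end{gathered}
\end{equation}
Mass is conserved, so by \eqref{M}
\begin{equation}\label{rho}
\|\rho\|_s+\|p\|_s\le C\qquad(1\le s\le\infty).
\end{equation}
The momentum equation reads $Lu=\rho\du+\na p$.

\begin{lemma}\label{L9}
If $\lambda<7\mu$, then $\int_0^{T^*}\|u\|_9^3\,dt<\infty$.
\end{lemma}

\begin{proof}
Where $u\ne0$, set $d=\dv u$ and $m=|u|^{-1}u\cdot\na|u|$. Testing the
momentum equation with $|u|u\in D^1_0$ gives
\[
\frac13\frac{d}{dt}\int\rho|u|^3+\int|u|Q=\int p|u|(d+m),
\]
where
\[
Q=\mu|\na u|^2+\mu\big|\na|u|\big|^2+(\lambda+\mu)(d^2+dm).
\]
Since $d^2+dm\ge-m^2/4$ and $|m|\le\big|\na|u|\big|\le|\na u|$, we have
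\begin{equation}\label{Q}
Q\ge c_0|\na u|^2,\qquad c_0=\min\{\mu,(7\mu-\lambda)/4\}>0.
\end{equation}
Let $D=\int|u||\na u|^2$. Sobolev's inequality for $|u|^{3/2}$ gives
$\|u\|_9^3\le CD$. Hence, by \eqref{rho},
\[
\int p|u|(d+m)\le C\|p\|_{9/4}\|u\|_9^{1/2}D^{1/2}\le CD^{2/3}
\le\frac{c_0}2D+C.
\]
Thus $\frac{d}{dt}\int\rho|u|^3+c\|u\|_9^3\le C$, and we integrate in time.
\end{proof}

\begin{remark}\label{range}
Only \eqref{Q} uses $\lambda<7\mu$, and it can be sharpened. In an orthonormal
frame beginning with $u/|u|$, the first diagonal entry of $\na u$ is $m$, so
$|\na u|^2\ge m^2+\frac12(d-m)^2$. Therefore
\[
Q\ge\tfrac52\mu m^2+\lambda md+(\lambda+\tfrac32\mu)d^2.
\]
This form is positive definite for every admissible
$\lambda<(5+2\sqrt{10})\mu$. It remains so if a small part of $\mu|\na u|^2$
is set aside first, which gives $Q\ge c|\na u|^2$ in that range. For earlier
refinements of this kind see \cite{WZ,CM}. The remark is not used below.
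\end{remark}

Following \cite{SWZ}, we split
\[
u=v+w,\qquad v=L^{-1}\na p,\qquad w=L^{-1}(\rho\du),
\]
and we recall that $E=\int\rho|\du|^2$. From \eqref{E1}, \eqref{rho} and the
H\"older and Sobolev inequalities,
\begin{align}
\|v\|_9+\|\na v\|_s&\le C&&(2\le s\le6),\label{v}\\
\|\rho\du\|_s&\le CE^{1/2}&&(1\le s\le2),\label{f1}\\
\|\rho\du\|_s&\le C\|\na\du\|_2&&(1\le s\le6).\label{f2}
\end{align}
The next lemma is what allows us to omit step (ii).

\begin{lemma}\label{key}
For every $\varepsilon>0$,
\[
\|\na u\|_4^4\le\varepsilon\|\na\du\|_2^2+C_\varepsilon(1+\|u\|_9^3)(1+E).
\]
\end{lemma}

\begin{proof}
We have $w\in D^1_0$, and $\na w\in H^1$ by \eqref{E2}. Thus
$|\na w|^2\na w$ lies in $L^2$ and has divergence in $L^{6/5}$, so we may
integrate by parts:
\[
\|\na w\|_4^4=-\int w\cdot\dv(|\na w|^2\na w)
\le C\|w\|_9\|\na w\|_4^2\|\na^2w\|_{18/7}.
\]
This yields the Gagliardo-Nirenberg inequality
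$\|\na w\|_4^4\le C\|w\|_9^2\|\na^2w\|_{18/7}^2$. By \eqref{E2}, \eqref{f1}
and \eqref{f2},
\[
\|\na^2w\|_{18/7}\le C\|\rho\du\|_2^{2/3}\|\rho\du\|_6^{1/3}
\le CE^{1/3}\|\na\du\|_2^{1/3}.
\]
Using \eqref{v} to pass between $w$ and $u$, we obtain
\[
\|\na u\|_4^4\le C+C(1+\|u\|_9)^2E^{2/3}\|\na\du\|_2^{2/3}.
\]
Now apply Young's inequality with exponents $3/2$ and $3$.
\end{proof}

\section{High order a priori estimates for the velocity}

We first derive Hoff's inequality \cite{Hoff}, using no more regularity than
\eqref{class} provides.

\begin{lemma}\label{hoff}
For every $T<T^*$ we have $E\in W^{1,1}(0,T)$, and
\[
E'+\mu\|\na\du\|_2^2\le C(1+\|\na u\|_4^4).
\]
\end{lemma}

\begin{proof}
Write the momentum equation as $\rho\du=\dv\sigma$, where
\[
\sigma=\mu\na u+\big((\lambda+\mu)\dv u-p\big)I.
\]
By \eqref{class} and \eqref{reg}, $\sigma\in L^\infty(0,T;H^1)$ and
$\sigma_t\in L^2(0,T;L^2)$. Antisymmetry in $j,k$ gives
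$\pa_j\pa_k(u_k\sigma_{ij}-u_j\sigma_{ik})=0$. Expanding the derivative
$\pa_k$ and adding $(\rho\du)_t=\dv\sigma_t$, we find that
\[
(\rho\du)_t+\dv(\rho\du\otimes u)
=\dv\big(\dot\sigma+\sigma\dv u-\sigma(\na u)^{\mathsf T}\big)
\]
in distributions. The material derivative of $\na u$ is $\na\du-(\na u)^2$,
and $\dot p=-\gamma p\dv u$. Hence
\begin{equation}\label{acc}
(\rho\du)_t+\dv(\rho\du\otimes u)=L\du+\dv R,\qquad
|R|\le C(|\na u|^2+p^2).
\end{equation}

We test \eqref{acc} with $z=\du$. To justify this, note that \eqref{acc} and
\eqref{reg} give $(\rho z)_t\in L^2(0,T;D^{-1})$. If a superscript $\tau$
denotes translation in time by $\tau$, then
\[
E^\tau-E=\big\langle(\rho z)^\tau-\rho z,\,z^\tau+z\big\rangle
-\int(\rho^\tau-\rho)\,z^\tau\cdot z.
\]
Divide by $\tau$ and let $\tau\to0$. Since $z\in L^2(0,T;D^1_0)$ and
$\rho_t\in C([0,T];L^{3/2})$, the right side converges in $L^1_{loc}(0,T)$.
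It follows that $E\in W^{1,1}(0,T)$ and
\[
E'=2\langle(\rho z)_t,z\rangle-\int\rho_t|z|^2.
\]
By the continuity equation, $\int\rho_t|z|^2=2\int\rho z\otimes u:\na z$,
which cancels the contribution of the convection term in \eqref{acc}. We are
left with
\[
\tfrac12E'+\mu\|\na\du\|_2^2+(\lambda+\mu)\|\dv\du\|_2^2=-\int R:\na\du.
\]
Young's inequality and \eqref{rho} finish the proof.
\end{proof}

\begin{proposition}\label{high}
If $\lambda<7\mu$ and \eqref{M} holds, then
\[
\sup_{0\le t<T^*}\big(E+\|\na u\|_2\big)
+\int_0^{T^*}\|\na\du\|_2^2\,dt<\infty.
\]
\end{proposition}

\begin{proof}
Lemmas \ref{key} and \ref{hoff}, with $\varepsilon$ small, give
\[
E'+\frac\mu2\|\na\du\|_2^2\le C(1+\|u\|_9^3)(1+E).
\]
The continuous representative of $E$ is finite at $t=0$ by Lemma \ref{hoff},
and $\|u\|_9^3\in L^1(0,T^*)$ by Lemma \ref{L9}. Gronwall's inequality
therefore bounds $E$ and $\int_0^{T^*}\|\na\du\|_2^2\,dt$. Finally,
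$\|\na u\|_2\le C(1+E^{1/2})$ by \eqref{LM}, \eqref{v} and \eqref{f1}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that the theorem fails, so that \eqref{M} holds. Put
\[
Y=e+\|\na\rho\|_2+\|\na\rho\|_q,\qquad b=1+\|\na\du\|_2.
\]
Proposition \ref{high} shows that $\|\na u\|_2$ is bounded and that
$b\in L^1(0,T^*)$. In view of \eqref{rho}, we shall contradict \eqref{cont}
by bounding $Y$.

Since $\gamma>1$ and $\rho$ is bounded, $|\na p|\le C|\na\rho|$. Lemma
\ref{log} thus gives $\|\na v\|_\infty\le C\ln Y$. By Sobolev's inequality,
\eqref{LM}, \eqref{E2} and \eqref{f2},
\[
\|\na w\|_\infty\le C(\|\na w\|_2+\|\na^2w\|_q)\le Cb.
\]
Applying also \eqref{E2} to $Lu=\rho\du+\na p$, we obtain
\begin{equation}\label{lip}
\|\na u\|_\infty\le C(b+\ln Y),\qquad
\|\na^2u\|_2+\|\na^2u\|_q\le C(b+Y).
\end{equation}

The gradient of the density solves
\[
(\pa_t+u\cdot\na)\na\rho
=-(\na u)^{\mathsf T}\na\rho-(\dv u)\na\rho-\rho\na\dv u.
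\]
For $T<T^*$ the field $u$ lies in $L^1(0,T;W^{1,\infty})$ and vanishes on
$\pa\Om$. The usual $L^s$ estimate for linear transport equations (see
\cite{DL}) therefore applies with $s=2$ and $s=q$. Together with \eqref{lip}
it gives
\begin{align*}
Y(t)&\le Y(0)+C\int_0^t
\big(\|\na u\|_\infty Y+\|\na^2u\|_2+\|\na^2u\|_q\big)\,d\tau\\
&\le Y(0)+C\int_0^tb\,Y\ln Y\,d\tau=:Z(t).
\end{align*}
Then $Z'\le CbZ\ln Z$, that is, $(\ln\ln Z)'\le Cb$. Hence $Z$, and with it
$Y$, is bounded on $[0,T^*)$. This contradicts \eqref{cont} and proves the
theorem.\qed

\end{document}
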